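\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{eg}{Example}[section]

\allowdisplaybreaks[4]

\begin{document}

\title{Chiral Graph Integrals and the All-Loop Finiteness\\ of Chiral Higher Spin Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Feynman integrals of chiral higher spin gravity in flat space are finite at every loop order, without counterterms. The planar ones remain finite on the mass shell in the Euclidean region. We also show that the Euclidean perturbation series of Pleba\'nski's cubic action for self-dual gravity converges for every value of the coupling.
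\end{abstract}

\section{Introduction}

Higher spin gravities extend general relativity by massless fields of spin greater than two. One reason to study them is the hope that they have no ultraviolet divergences. This can be tested in chiral higher spin gravity, which is due to Metsaev \cite{Me1,Me2} and to Ponomarev and Skvortsov \cite{PS}. The theory contains the graviton and has a cubic action in the light-cone gauge. Its vertices carry arbitrarily many derivatives, so it is non-renormalizable by power counting. Skvortsov, Tran and Tsulaia \cite{STT1,STT2} found that its vacuum graphs vanish and that its one-loop amplitudes with at most four legs are ultraviolet finite. Skvortsov and Tran \cite{ST} then proved one-loop finiteness for any number of legs. The theory is expected to be finite at all orders (see for instance \cite{SV}), but to our knowledge the one-loop theorem has remained the best result.

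In this paper we treat all loop orders. We call the theory \emph{finite} if the momentum integral of each one-particle irreducible diagram has a limit when the cutoffs are removed, with no subtractions. As in \cite{ST}, this is separate from the sum over the helicity circulating in a loop. That sum contributes the momentum independent factor $\sum_\lambda 1$, which has to be assigned a value by a prescription. Our results hold for any such prescription.

The integrals in question have the following form. Identify Euclidean momentum space with $\C^2$. Given a trivalent graph $\Gamma$, put the propagator $1/|k|^2$ on each edge, and put $(q_1\wedge q_2)^{a_v}$ at each vertex $v$, where $q_1,q_2$ are two of the incoming momenta and $a_v\geq1$. The precise definitions, including the class of cutoffs, are in sections \ref{sec-vertex} and \ref{sec-graph}.

\begin{thm}\label{thm-finite}
For every one-particle irreducible $\Gamma$, all integers $a_v\geq 1$ and all Euclidean external momenta, the regularized integral converges as the ultraviolet and infrared cutoffs are removed. The limit is continuous in the momenta and independent of the regularization. In particular, chiral higher spin gravity in flat space is finite to all loop orders.
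\end{thm}

We can also leave Euclidean signature. With an infrared cutoff in place, the ultraviolet limit exists for all complex momenta. For planar diagrams the infrared cutoff can be removed as well on the mass shell, in the region where the planar Mandelstam invariants have positive real part. See Proposition \ref{prop-complex} and Corollary \ref{cor-planar}. We do not treat infrared questions for non-planar diagrams on the mass shell, or the theory with a cosmological constant.

The same integrals come from the one-field actions for self-dual Yang--Mills theory \cite{LM,Pa} and for Pleba\'nski's second equation of self-dual gravity \cite{Pl}. Unlike the Lorentz invariant actions with a Lagrange multiplier \cite{CS,Kr}, these have graphs at every loop order. Parkes \cite{Pa} noted that the one-loop tadpole and self-energy of the Yang--Mills action vanish, but regarded the theory as non-renormalizable. Our estimates are strong enough to sum over all graphs.

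\begin{thm}\label{thm-series}
For Pleba\'nski's action, the perturbation series of each Euclidean one-particle irreducible function converges to an entire function of the coupling. For the self-dual Yang--Mills action it has a positive radius of convergence, and its planar limit is entire.
\end{thm}

The proofs use two known facts. The first is that, in Schwinger parameters, holomorphic derivatives turn into electrical currents, which are bounded by Kirchhoff's formula. This was shown by Li \cite[Appendix B]{Li} for graph integrals on $\C$; see \cite{BGKWY,Wa} for holomorphic field theories in higher dimension. At one loop it amounts to the shift of the loop momentum used in \cite{CQT,STT2}. In our setting this fact alone leaves the ultraviolet and infrared divergences of massless $\phi^3$ theory. The second fact is the version of Kirchhoff's formula for exterior powers \cite{Mau,Ly}. We use it to write each vertex factor as an average over spanning trees. If there are $n$ legs, a given tree contributes at only $n-2$ vertices, however large the graph is. This removes the remaining divergences and gives a factorial gain. The uniform power counting is organized by scales, as in \cite{FMRS}.

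Section \ref{sec-vertex} recalls the Feynman rules and specifies the cutoffs. Section \ref{sec-graph} defines the graph integrals and expresses them through spanning trees. Theorem \ref{thm-finite} is proved in section \ref{sec-finite} and Theorem \ref{thm-series} in section \ref{sec-series}. Section \ref{sec-shell} deals with the mass shell. The appendices contain the Gaussian calculation and the power counting.

\section{Chiral vertex in four dimensions}\label{sec-vertex}

A momentum with light-cone components $(p^+,p^-,p_\perp,\bar p_\perp)$ has square $2p^+p^-+2p_\perp\bar p_\perp$. We group the components as
$$
k=\sqrt2\,(p^+,\bar p_\perp),\qquad \tilde k=\sqrt2\,(p^-,p_\perp).
$$
A complex momentum is then a pair $(k,\tilde k)\in\C^2\times\C^2$, with square $k\cdot\tilde k$. It is Euclidean if $\tilde k=\bar k$. Until section \ref{sec-shell} all momenta are Euclidean, and we denote them by $k=(k^1,k^2)\in \C^2$. Put
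$$
k\wedge l=k^1l^2-k^2l^1,\qquad \beta(k)=k^1 .
$$
We have $|k\wedge l|\leq|k||l|$. If $q_1+q_2+q_3=0$, then $q_1\wedge q_2=q_2\wedge q_3=q_3\wedge q_1$.

\begin{dfn}
A \textbf{chiral theory} has fields $\Phi^\lambda$ labelled by integer helicities, with values in finite dimensional colour spaces. The propagator pairs $\Phi^\lambda$ with $\Phi^{-\lambda}$ and equals $1/|k|^2$ times a constant colour tensor. The vertices are
\begin{equation}\label{vertex}
C_{\lambda_1\lambda_2\lambda_3}\,
\frac{(q_1\wedge q_2)^{a}}{\beta(q_1)^{\lambda_1}\beta(q_2)^{\lambda_2}\beta(q_3)^{\lambda_3}},
\qquad a=\lambda_1+\lambda_2+\lambda_3\geq1,
\end{equation}
where the $q_i$ are the incoming momenta and $C_{\lambda_1\lambda_2\lambda_3}$ is a constant colour tensor.
\end{dfn}

Chiral higher spin gravity is the case where all integer, or all even, helicities occur, the fields are matrices, and $C_{\lambda_1\lambda_2\lambda_3}$ is $g\,l_p^{a-1}/(a-1)!$ times the trace \cite[\S\S2--3]{STT2}. Here $g$ and $l_p$ are constants. For its truncations to smaller chiral theories, see \cite{SS}.

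\begin{dfn}\label{dfn-reg}
A \textbf{regularization} of a diagram replaces the propagator on each edge $e$ by $c_e^{(m)}(|k|^2)$, $m=1,2,\dots$, where the $c^{(m)}_e$ are smooth functions on $(0,\infty)$ such that
\begin{enumerate}
\item $\sup_{m,s}s^{j+1}|\partial_s^jc_e^{(m)}(s)|<\infty$ for every $j\geq0$;
\item $c_e^{(m)}(s)\to1/s$ as $m\to\infty$, for every $s>0$;
\item the momentum integral converges absolutely for each $m$.
\end{enumerate}
\end{dfn}

Examples are the heat kernel cutoff and the momentum cutoffs
\begin{equation}\label{cutoffs}
c(s)=\int_{t_{\min}}^{t_{\max}}e^{-ts}\,dt,\qquad c(s)=\frac{\chi(s/M^2)}{s+m_0^2}.
\end{equation}
Here $\chi$ is a Schwartz function with $\chi(0)=1$, or a large negative power of $1+s$, and the limits are $t_{\min},m_0\to0$ and $t_{\max},M\to\infty$. The parameters may differ from edge to edge and may be removed at unrelated rates. The cutoff on transverse dual momenta in \cite{ST} is not of this kind. It produces a finite self-energy, which is then subtracted. With Definition \ref{dfn-reg} the self-energy will be zero from the start.

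\section{Chiral graph integral}\label{sec-graph}

By a \emph{graph} we mean a connected trivalent graph $\Gamma$ with $n$ numbered legs, $V$ vertices and $E\geq1$ oriented edges, none of which is a bridge. Legs are not counted as edges. Thus $\Gamma$ is one-particle irreducible, and each vertex carries at most one leg. The loop number $L=E-V+1$ satisfies $V=2L+n-2$.

Fix incoming momenta $p=(p_1,\dots,p_n)$ on the legs with $\sum p_i=0$. We write $\|p\|=\sum|p_i|$ and $p_J=\sum_{i\in J}p_i$. A \emph{flow} is an assignment $k=(k_e)\in(\C^2)^E$ that conserves momentum at every vertex. The flows form an affine space, with the measure
$$
dk=\prod_{e\notin T}\frac{d^4k_e}{\pi^2},
$$
which is the same for every spanning tree $T$. Order the half-edges at each vertex $v$, and let $X_v(k)=q_1\wedge q_2$ be the wedge product of the first two incoming momenta. A \emph{decoration} $a$ assigns an integer $a_v\geq1$ to each vertex. We write
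$$
X^a=\prod_vX_v^{a_v},\qquad |a|=\sum_va_v,\qquad \rho(a)=\frac{\prod_v(a_v-1)!}{(|a|-V)!}.
$$
The graph integral with propagators $c=(c_e)$ is
\begin{equation}\label{W}
W_{(\Gamma,a)}(c;p)=\int X^a(k)\prod_ec_e(|k_e|^2)\,dk .
\end{equation}

We study it through the Gaussian integrals
$$
G(z;p)=\int X^a(k)\,e^{-\sum_ez_e|k_e|^2}\,dk,\qquad z_e\in\C,\quad \re z_e>0 .
$$
Let $U(z)=\sum_T\prod_{e\notin T}z_e$, where $T$ runs over spanning trees, and let $k^T$ be the unique flow supported on $T$. The next two lemmas are forms of classical facts. We prove them in Appendix \ref{app-gauss}.

\begin{lem}\label{lem-gauss}
We have $|U(z)|\geq U(\re z)>0$. There is a unique flow $I=I(z)$ with $\sum_e\gamma_ez_eI_e=0$ for all cycles $\gamma\in H_1(\Gamma;\Z)$, and
\begin{equation}\label{G}
G(z;p)=\frac{X^a(I)\,e^{-Q(z)}}{U(z)^2},\qquad Q(z)=\sum_ez_e|I_e|^2 .
\end{equation}
\end{lem}

\begin{lem}\label{lem-average}
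Let $\mu_z(T)=U(z)^{-1}\prod_{e\notin T}z_e$. Then
$$
I=\sum_T\mu_z(T)\,k^T,\qquad X_v(I)=\sum_T\mu_z(T)\,X_v(k^T).
$$
\end{lem}

The second identity is not a consequence of the first, since $X_v$ is quadratic. It holds because $X_v$ is a determinant.

Attach the legs to a spanning tree $T$ as pendant edges. We call $v$ a \emph{branch vertex} of $T$ if this tree contains three edge-disjoint paths from $v$, each ending with a leg. Any three legs determine a branch vertex, their median. We call $\Gamma$ \emph{reduced} if, for every non-empty set $S$ of vertices, the legs at $S$ and the edges leaving $S$ number at least three in total. A reduced graph has no tadpole or self-energy subgraph. In particular it has no self-loops or multiple edges, and $3\leq n\leq V$.

\begin{lem}\label{lem-branch}
If $v$ is not a branch vertex of $T$, then $X_v(k^T)=0$. If $\Gamma$ is not reduced, then $G=0$. In general, with $\kappa(z)=\prod_e(|z_e|/\re z_e)$,
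\begin{equation}\label{total}
|I_e|\leq\kappa(z)\|p\|,\qquad \sum_v|X_v(I)|\leq\kappa(z)\|p\|^2 .
\end{equation}
\end{lem}

\begin{proof}
If $v$ is not a branch vertex, then some edge at $v$ either is missing from $T$ or leads to a subtree without legs. The flow $k^T$ vanishes on that edge, so $X_v(k^T)=0$.

Suppose that $S$ violates the condition for being reduced. Every path from $v\in S$ to a leg uses a leg at $S$ or an edge leaving $S$. So $v$ is not a branch vertex of any tree, and $X_v(I)=0$ by Lemma \ref{lem-average}. Since $a_v\geq1$, we get $G=0$.

A branch vertex $v$ of $T$ divides the legs into three non-empty sets $J,J',J''$, with $n\in J''$, and $X_v(k^T)=\pm p_J\wedge p_{J'}$. Two legs $i,j<n$ lie one in $J$ and one in $J'$ only if $v$ is the median of $i,j,n$. Hence
$$
\sum_v|X_v(k^T)|\leq\sum_{i<j}|p_i||p_j|\leq\|p\|^2 .
$$
Also $|k^T_e|\leq\|p\|$. Now \eqref{total} follows from Lemma \ref{lem-average}, because
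$$
\sum_T|\mu_z(T)|\leq \frac{1}{U(\re z)}\sum_T\prod_{e\notin T}|z_e|\leq\kappa(z).
$$
\end{proof}

\section{Finiteness}\label{sec-finite}

The bound \eqref{total} says that a typical vertex factor has size $1/V$. We combine it with the factor $e^{-Q}$ to get decay in every Schwinger parameter.

\begin{prop}\label{prop-pointwise}
Let $\Gamma$ be reduced, $\|p\|\leq1$, $t=\re z$ and $\delta=1/(6n)$. Then
$$
|G(z;p)|\prod_et_e\leq 2^V\,V^{n/2-L-1}\rho(a)\,\kappa(z)^{|a|}\,
\exp\Big(-\delta\sum_e\big|\log(t_e/V)\big|\Big).
$$
\end{prop}

\begin{proof}
Write $\kappa=\kappa(z)\geq1$, $\xi_v=|X_v(I)|$, $u_e=t_e/V$ and $R=\re Q=\sum t_e|I_e|^2$. At least two edges meet at each vertex $v$. Let $e'=e'(v)$ and $e''=e''(v)$ be those with the largest and the second largest $t_e$, and put
\begin{equation}\label{weight}
w_v=\max\big(1,\ \sqrt{u_{e'}u_{e''}},\ \sqrt{u_{e'}/V}\big).
\end{equation}
We have $\xi_v\leq|I_{e'}||I_{e''}|\leq\kappa|I_{e'}|$. Using \eqref{total} and the fact that every edge has two ends, we find
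\begin{align*}
\sum_vV\xi_v&\leq\kappa V,\\
\sum_vV\xi_v\sqrt{u_{e'}u_{e''}}&\leq\frac12\sum_v\big(t_{e'}|I_{e'}|^2+t_{e''}|I_{e''}|^2\big)\leq R,\\
\sum_vV\xi_v\sqrt{u_{e'}/V}&\leq\kappa\sum_v\sqrt{t_{e'}}\,|I_{e'}|
\leq\frac\kappa2\sum_v\big(1+t_{e'}|I_{e'}|^2\big)\leq\kappa\Big(\frac V2+R\Big).
\end{align*}
Therefore $\sum_vV\xi_vw_v\leq2\kappa(V+R)$. By the inequality of arithmetic and geometric means,
$$
\prod_v(V\xi_vw_v)\leq(2\kappa)^V(1+R/V)^V\leq(2\kappa)^Ve^{R}.
$$
For the remaining powers, the multinomial theorem gives
$$
\prod_v\xi_v^{a_v-1}\leq\rho(a)\Big(\sum_v\xi_v\Big)^{|a|-V}\leq\rho(a)\kappa^{|a|-V}.
$$
Insert these two bounds in \eqref{G}. Since $|U(z)|\geq U(t)=V^LU(u)$ and $E-2L-V=-L-1$, we obtain
$$
|G(z;p)|\prod_et_e\leq2^V\,V^{-L-1}\rho(a)\,\kappa^{|a|}\,\frac{\prod_eu_e}{U(u)^2\prod_vw_v}.
$$
By Proposition \ref{prop-counting}, the last fraction is at most $V^{n/2}\exp(-\delta\sum|\log u_e|)$.
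\end{proof}

\begin{dfn}
The \textbf{chiral graph integral} of $(\Gamma,a)$ is
\begin{equation}\label{Wlimit}
W_{(\Gamma,a)}(p)=\int_{(0,\infty)^E}G(t;p)\,dt .
\end{equation}
\end{dfn}

\begin{cor}\label{cor-bound}
The integral \eqref{Wlimit} converges absolutely for all $p$ and is continuous in $p$. It vanishes unless $\Gamma$ is reduced, and
$$
|W_{(\Gamma,a)}(p)|\leq\frac{(84n^2)^V\rho(a)}{L!}\,\|p\|^{2(|a|-V)+2L+2}.
$$
\end{cor}

\begin{proof}
We may assume that $\Gamma$ is reduced. For $b>0$ we have $G(t;bp)=b^{2|a|+4L}G(b^2t;p)$. So \eqref{Wlimit} is homogeneous of degree $2|a|+4L-2E=2(|a|-V)+2L+2$, and it suffices to take $\|p\|\leq1$. For real $t$ we have $\kappa=1$, and Proposition \ref{prop-pointwise} gives a majorant independent of $p$. Its integral is $2^VV^{n/2-L-1}\rho(a)(12n)^E$. To conclude, use $E\leq3V/2$, $V^{L+1}\geq L!$, $2\cdot12^{3/2}<84$, and $V^n\leq n^V$ for $V\geq n\geq3$.
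\end{proof}

\begin{eg}
Let $\Gamma$ be the triangle, and let $t_i$ belong to the edge opposite leg $i$. The tree that omits this edge has its branch vertex at leg $i$. So the factor at that vertex is $\pm t_i\,(p_1\wedge p_2)/(t_1+t_2+t_3)$, and
$$
W_{(\Gamma,a)}(p)=\pm(p_1\wedge p_2)^{|a|}\int_{\substack{t_i\geq0\\ t_1+t_2+t_3=1}}
\frac{t_1^{a_1}t_2^{a_2}t_3^{a_3}\,dt_1dt_2}{t_2t_3|p_1|^2+t_3t_1|p_2|^2+t_1t_2|p_3|^2}.
$$
\end{eg}

\begin{prop}\label{prop-reg}
For every regularization, $\lim\limits_{m\to\infty}W_{(\Gamma,a)}(c^{(m)};p)=W_{(\Gamma,a)}(p)$. If $\Gamma$ is not reduced, the regularized integrals are all zero.
\end{prop}

\begin{proof}
The rescaling $c(s)\mapsto b^2c(b^2s)$ preserves the class of regularizations, so we may take $\|p\|\leq1$. Choose $\varphi\in C_c^\infty(0,\infty)$ with $\varphi\geq0$ and $\sum_{t\in2^\Z}\varphi(ts)=1$ for $s>0$. Since $\Gamma$ has no bridge, each $k_e$ is non-zero almost everywhere. By absolute convergence,
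$$
W_{(\Gamma,a)}(c^{(m)};p)=\sum_{t\in(2^\Z)^E}W_t^{(m)},\qquad
W_t^{(m)}=\int X^a\prod_ec^{(m)}_e(|k_e|^2)\,\varphi(t_e|k_e|^2)\,dk .
$$

Consider the functions $h_e(\sigma)=t_e^{-1}c_e^{(m)}(\sigma/t_e)\varphi(\sigma)e^\sigma$. They are supported in a fixed compact set. By the first condition in Definition \ref{dfn-reg}, each of their derivatives is bounded uniformly in $m$ and $t$. Hence
$$
h_e(\sigma)=\int_\R\hat h_e(\eta)e^{-i\eta\sigma}d\eta,\qquad|\hat h_e(\eta)|\leq C(1+\eta^2)^{-|a|/2-1},
$$
with $C$ independent of $m$ and $t$. It follows that
$$
c^{(m)}_e(s)\varphi(t_es)=t_e\int_\R\hat h_e(\eta)\,e^{-t_e(1+i\eta)s}\,d\eta .
$$
By Fubini's theorem,
$$
W_t^{(m)}=\int_{\R^E}G(z;p)\prod_et_e\hat h_e(\eta_e)\,d\eta_e,\qquad z_e=t_e(1+i\eta_e).
$$
This is zero if $\Gamma$ is not reduced. Otherwise we apply Proposition \ref{prop-pointwise} with $\kappa(z)=\prod(1+\eta_e^2)^{1/2}$ and get
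$$
|W_t^{(m)}|\leq C'\exp\Big(-\delta\sum_e|\log t_e|\Big).
$$
The right side is independent of $m$ and summable over $t\in(2^\Z)^E$.

For fixed $t$, the integrand defining $W^{(m)}_t$ is uniformly bounded and has fixed compact support. So $W_t^{(m)}$ tends to the same integral with $c_e(s)=1/s$. By dominated convergence, $\sum_tW_t^{(m)}$ has a limit which does not depend on the regularization. For the heat kernel cutoff in \eqref{cutoffs}, the regularized integral is the integral of $G$ over $[t_{\min},t_{\max}]^E$. This identifies the limit with \eqref{Wlimit}.
\end{proof}

\begin{cor}\label{cor-hs}
Every chiral theory is finite to all loop orders. For given external helicities $\lambda_1,\dots,\lambda_n$, each one-particle irreducible loop diagram is a constant multiple of
$$
W_{(\Gamma,a)}(p)\prod_{i=1}^n\beta(p_i)^{-\lambda_i},\qquad |a|=\lambda_1+\dots+\lambda_n,
$$
and only finitely many $(\Gamma,a)$ occur.
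\end{cor}

\begin{proof}
An edge enters one vertex with momentum $k$ and helicity $\lambda$, and the other with $-k$ and $-\lambda$. The two denominators in \eqref{vertex} contribute $\beta(k)^{-\lambda}\beta(-k)^{\lambda}=(-1)^\lambda$. So only the denominators of the legs survive, and the momentum integral is \eqref{W}, where $a_v$ is the total helicity entering $v$. Proposition \ref{prop-reg} applies. The internal helicities cancel in $\sum_va_v$, so $V\leq|a|=\sum\lambda_i$.
\end{proof}

This completes the proof of Theorem \ref{thm-finite}. Two assignments of internal helicities with the same $a$ differ by an element of $H_1(\Gamma;\Z)\cong\Z^L$, and they give the same integral. In chiral higher spin gravity with $U(N)$ colour, their sum therefore produces the factor $(\sum_\lambda1)^L$. Whatever value is given to this factor, the loop corrections are finite linear combinations of the convergent integrals \eqref{Wlimit}. With the value $\sum_\lambda1=0$ used in \cite{STT2,ST}, they all vanish.

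\section{Convergence of the perturbation series}\label{sec-series}

Consider a single field $\phi$ with values in a finite dimensional space with a non-degenerate symmetric form. We take the propagator $1/|k|^2$ and the vertex $g\,f\,(q_1\wedge q_2)^r$. Here $r\geq1$, and $f$ is a constant $3$-tensor, antisymmetric for odd $r$ and symmetric for even $r$.

Let $\partial_1,\partial_2$ be the derivatives with symbols $k^1,k^2$. When $r=1$ and $f$ is the bracket of a Lie algebra with an invariant form, this is the Leznov--Mukhtarov--Parkes action, with interaction $\langle\phi,[\partial_1\phi,\partial_2\phi]\rangle$. When $r=2$ and $\phi$ is a scalar, it is Pleba\'nski's action, with interaction $\phi\,(\partial_1^2\phi\,\partial_2^2\phi-(\partial_1\partial_2\phi)^2)$. Both actions are complex in Euclidean signature.

The loop part of the one-particle irreducible $n$-point function is the series
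\begin{equation}\label{series}
F_n(g;p)=\sum_\Gamma\frac{g^Vf_\Gamma}{(16\pi^2)^L|\Aut\Gamma|}\,W_{(\Gamma,r)}(p)=\sum_VF_{n,V}(p)\,g^V,
\end{equation}
where $r$ also denotes the constant decoration, and $f_\Gamma$ is the contraction of $V$ copies of $f$ along $\Gamma$. Only terms with $V\geq n\geq3$ can be non-zero.

\begin{prop}\label{prop-series}
There is a constant $C$, depending only on $n$, $r$ and the colour data, such that
$$
|F_{n,V}(p)|\leq\frac{C^V}{((r-1)V)!}\,\|p\|^{(2r-1)V+4-n}.
$$
\end{prop}

\begin{proof}
Put $M=(3V+n)/2=V+L+(n-1)$, so that $M\leq2V$. Counting all pairings of the $3V$ half-edges and $n$ external points gives
$$
\sum_{\Gamma\text{ with }V\text{ vertices}}\frac1{|\Aut\Gamma|}\leq\frac{(2M-1)!!}{6^V\,V!}\leq\frac{2^MM!}{6^V\,V!}\leq6^{M-V}L!\,(n-1)! .
$$
In the last step we used $M!\leq3^M\,V!\,L!\,(n-1)!$. The factor $L!$ cancels against the one in Corollary \ref{cor-bound}. The components of $f_\Gamma$ grow at most exponentially in $V$. Finally, $\rho(r)=((r-1)!)^V/((r-1)V)!$ and $2L+2=V+4-n$.
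\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-series}]
For $r=2$, the series \eqref{series} is dominated by
$$
\|p\|^{4-n}\sum_{V\geq n}\frac{(C|g|\,\|p\|^3)^V}{V!},
$$
so it converges for all $g$ and $p$, locally uniformly. For $r=1$ it converges when $C|g|\,\|p\|<1$. In the planar limit of the $\mathfrak{gl}_N$ theory, \eqref{series} is replaced by a sum over planar ribbon graphs, with one power of $g^2N$ per loop. For fixed $n$, the number of these graphs is at most exponential in $V$ \cite{Tu}. The factor $1/L!$ in Corollary \ref{cor-bound} then survives, and the series is entire in $g^2N$.
\end{proof}

\begin{eg}
The series for Pleba\'nski's action does not terminate. Take $n=3$ and $p_1\wedge p_2\neq0$. By Lemma \ref{lem-average}, $X_v(I(t))=b_v(t)\,p_1\wedge p_2$, where $b_v$ is the sum of $\pm\mu_t(T)$ over the trees branching at $v$. Hence every $W_{(\Gamma,2)}(p)$ is a non-negative multiple of $(p_1\wedge p_2)^{2V}$. Distinct trees give distinct monomials, so the multiple is positive if every vertex is a branch vertex of some tree.

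This holds for the ladder with $L$ rungs whose two rails start at the vertex of leg $1$ and end at the vertices of legs $2$ and $3$. For the initial vertex, take both rails. For any other vertex, take its whole rail, its rung, and the rest of the other rail, and extend to a spanning tree. Thus $F_{3,2L+1}(p)\neq0$ for all $L\geq1$.
\end{eg}

\section{The mass shell}\label{sec-shell}

We now allow complex external momenta $(p_i,\tilde p_i)$ with sum zero, and put $s_J=p_J\cdot\tilde p_J$. Leg $i$ is on the mass shell if $s_{\{i\}}=0$. A spanning forest $\Psi$ with two components, or \emph{$2$-forest}, divides the legs into a set $J(\Psi)$ and its complement. For real $t$ and Euclidean momenta, Symanzik's formula \cite[\S6-2-3]{IZ} reads
\begin{equation}\label{symanzik}
Q(t)=\frac1{U(t)}\sum_\Psi s_{J(\Psi)}\prod_{e\notin\Psi}t_e .
\end{equation}
The flow $I(t)$ is complex linear in $p$. So \eqref{G} and \eqref{symanzik} extend $G$ to an entire function $G(t;p,\tilde p)$ of the momenta, and Lemmas \ref{lem-average} and \ref{lem-branch} still apply. We may assume that $\Gamma$ is reduced, since otherwise $G=0$.

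\begin{prop}\label{prop-complex}
For $t_{\max}<\infty$, the integral of $G(t;p,\tilde p)$ over $(0,t_{\max}]^E$ converges absolutely and is an entire function of the momenta.
\end{prop}

\begin{proof}
By scaling, take $t_{\max}=1$. Every $2$-forest is a spanning tree with one edge removed, so $Q$ is bounded on $(0,1]^E$. By \eqref{total}, so is $X^a(I)$. Both bounds are locally uniform in the momenta. Lemmas \ref{lem-layer} and \ref{lem-uv} give $U(t)^{-2}\leq\prod_et_e^{1/18-1}$ on $(0,1]^E$, which is integrable.
\end{proof}

To remove the infrared cutoff we must control soft and collinear regions. Such regions have been studied by means of minimal spanning trees in \cite{Ma}. We will need only one direct inequality.

For $n\geq4$, call a $2$-forest \emph{good} if each component carries at least two legs. For $n=3$, call it good if it separates leg $3$ from legs $1$ and $2$. Let $\mathcal D_\Gamma$ be the set of complex momenta such that
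$$
\re s_{\{i\}}\geq0\ \text{ for all legs } i,\qquad \re s_{J(\Psi)}>0\ \text{ for all good }\Psi,
$$
and put
$$
Q_0(t)=\frac1{U(t)}\sum_{\Psi\text{ good}}\ \prod_{e\notin\Psi}t_e .
$$
On a compact subset of $\mathcal D_\Gamma$ we have $\re Q\geq\epsilon Q_0$ for some $\epsilon>0$.

\begin{lem}\label{lem-centre}
Fix $t\in(0,\infty)^E$ and $\tau>0$. Call an edge short if $t_e\leq\tau$ and long otherwise, and call the components of the spanning subgraph of short edges clusters. There is a cluster $H$ such that $\mu_t(T)\leq Q_0(t)/\tau$ for every spanning tree $T$ with a branch vertex outside $H$.
\end{lem}

\begin{proof}
For $n\geq4$, define the \emph{core} of $T$ to be the subtree spanned by its branch vertices. For $n=3$, define it to be the path from the branch vertex to the vertex of leg $3$. Deleting an edge $e$ of the core gives a good $2$-forest, so $\mu_t(T)\,t_e\leq Q_0$. Call $T$ \emph{heavy} if $\mu_t(T)>Q_0/\tau$. The core of a heavy tree has only short edges, so it lies in one cluster $H(T)$. We must show that $H(T)$ is the same for all heavy trees. For $n=3$ this is clear, since all cores share a vertex. Let $n\geq4$.

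Let $T_0$ maximize $\mu_t$. If $T\neq T_0$, the symmetric exchange property of spanning trees gives $e\in T\setminus T_0$ and $f\in T_0\setminus T$ such that $T-e+f$ and $T_0-f+e$ are both spanning trees. Maximality forces $t_f\leq t_e$, so $\mu_t(T-e+f)\geq\mu_t(T)$. Hence every heavy tree is joined to $T_0$ by single exchanges through heavy trees. It is enough to compare two heavy trees $T$ and $T'=T-e+f$.

Suppose $H(T)\neq H(T')$. Then $T$ and $T'$ have no branch vertex in common. The graph $T+f$ consists of a cycle $Z$, which contains $e$ and $f$, and of trees hanging from its vertices. Each leg is attached in this way to one vertex of $Z$. If two legs were attached to the same vertex, their median with any third leg would be the same in $T$ and in $T'$. So the legs are attached to $n$ distinct vertices of $Z$.

The branch vertices of $T$ are these $n$ vertices, except the first and the last along the path $Z-f$. The same holds for $T'$ and $Z-e$. The two sets are disjoint, so $n=4$. Moreover, we can number the four vertices $v_1,\dots,v_4$ cyclically so that the core of $T$ is the arc $v_1v_2$ and the core of $T'$ is the arc $v_3v_4$.

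The edge $f$ lies on the arc $v_3v_4$, so it is short. The arcs $v_2v_3$ and $v_4v_1$ join different clusters, so they contain long edges $h$ and $h'$. Then $T+f-h-h'$ is a good $2$-forest, and
$$
Q_0\geq\mu_t(T)\,\frac{t_ht_{h'}}{t_f}\geq\mu_t(T)\,\tau>Q_0,
$$
a contradiction.
\end{proof}

\begin{prop}\label{prop-shell}
The integral of $G(t;p,\tilde p)$ over $(0,\infty)^E$ converges absolutely on $\mathcal D_\Gamma$. It is continuous on $\mathcal D_\Gamma$ and holomorphic in the interior.
\end{prop}

\begin{proof}
Let the momenta vary in a compact subset of $\mathcal D_\Gamma$. Constants may depend on this set and on $(\Gamma,a)$. For $y>0$, apply Lemma \ref{lem-centre} with $\tau=e^y$. Let $H_y$ be the resulting cluster, $N(y)$ the number of clusters, and $E_+(y)$ the number of long edges. Put
$$
Y_v=\sup\big(\{0\}\cup\{y>0:v\notin H_y\}\big).
$$
By Lemmas \ref{lem-average} and \ref{lem-branch}, we have $|X_v(I)|\leq C$, and $|X_v(I)|\leq CQ_0e^{-y}$ whenever $v\notin H_y$. Therefore $|X_v(I)|\leq C(1+Q_0)e^{-Y_v}$. At least $N(y)-1$ vertices have $Y_v\geq y$, and $(1+Q_0)^Ve^{-\epsilon Q_0}$ is bounded. Hence
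$$
|X^a(I)\,e^{-Q}|\leq C\exp\Big(-\int_0^\infty(N(y)-1)\,dy\Big).
$$

We combine this with Lemma \ref{lem-layer}, taking $u=t$. For $y>0$,
$$
\omega(y)+N(y)-1=E_+(y)-N(y)+1 .
$$
This is the loop number of the graph obtained by contracting the short edges. That graph has no bridge, so its loop number is at least $1$ if $E_+(y)>0$. In all cases it is at least $E_+(y)/E$. For $y<0$ we use Lemma \ref{lem-uv}. By \eqref{layers}, the result is
$$
|G(t;p,\tilde p)|\prod_et_e\leq C\exp\Big(-\delta'\sum_e|\log t_e|\Big),\qquad\delta'=\min(1/18,\,1/E).
$$
The assertions follow by dominated convergence.
\end{proof}

This function continues the Euclidean one. Indeed, let $(p,\tilde p)\in\mathcal D_\Gamma$ with all $p_i\neq0$. The Euclidean point $(p,\bar p)$ satisfies all the defining inequalities strictly, and they are linear in $\tilde p$. So the segment from $(p,\bar p)$ to $(p,\tilde p)$ lies in the interior of $\mathcal D_\Gamma$, except possibly for its endpoint.

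\begin{cor}\label{cor-planar}
Consider $n\geq4$ momenta on the mass shell, with $\beta(p_i)\neq0$ and with $\re s_J>0$ for every cyclic interval $J$ such that $2\leq|J|\leq n-2$. In any chiral theory, every connected amputated diagram that can be drawn in a disc, with the legs in cyclic order on the boundary, is ultraviolet and infrared finite at these momenta.
\end{cor}

\begin{proof}
The diagram is a tree whose nodes are single vertices or one-particle irreducible graphs. If some node has at most two legs, the diagram vanishes before the cutoffs are removed. Otherwise each bridge divides the external legs into two cyclic intervals of size at least two, so its propagator is finite.

The legs of a node correspond to a partition of the external legs into $n'\geq3$ cyclic intervals, each with $\re s_J\geq0$. If $n'=3$, one interval has at least two elements, and we take it as leg $3$. If $n'\geq4$, planarity shows that a good $2$-forest cuts off a cyclic interval of size between $2$ and $n-2$. In both cases Proposition \ref{prop-shell} applies.
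\end{proof}

The region in Corollary \ref{cor-planar} is non-empty for every $n\geq4$. In $\R^{2,2}$, take the consecutive differences of the points
$$
y_j=(\cos\theta_j,\ \sin\theta_j,\ b\cos2\theta_j,\ b\sin2\theta_j),\qquad \theta_j=\frac{2\pi j}n,\quad b=\frac1{2\cos(\pi/n)} .
$$
With $\theta=(\theta_i-\theta_j)/2$ we have $(y_i-y_j)^2=4\sin^2\theta\,\big(1-\cos^2\theta/\cos^2(\pi/n)\big)$. This is zero for adjacent points and positive for all other pairs. The condition $\beta(p_i)\neq0$ holds in a generic frame.

\appendix

\section{Gaussian integrals and spanning trees}\label{app-gauss}

\begin{proof}[Proof of Lemma \ref{lem-gauss}]
Let $Z$ be the integer $E\times L$ matrix whose columns are the fundamental cycles of a spanning tree, and put $A=Z^{\mathsf t}\diag(z)Z$. By Kirchhoff's theorem, $\det A=U(z)$. The matrix $\re A$ is positive definite and $\im A$ is symmetric, so a real congruence takes $A$ to $\diag(1+ib_j)$ with $b_j\in\R$. This shows that $|U(z)|\geq U(\re z)$ and that
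$$
\int_{(\C^2)^L}e^{-\sum A_{ij}\ell_i\cdot\bar\ell_j}\prod_i\frac{d^4\ell_i}{\pi^2}=\frac1{U(z)^2}.
$$
Since $A$ is invertible, there is exactly one flow $I$ with $Z^{\mathsf t}\diag(z)I=0$. For $k=I+Z\ell$, this equation cancels the term linear in $\bar\ell$, and
$$
\sum_ez_e|k_e|^2=Q(z)+\sum_ez_e\,\bar I_e\cdot(Z\ell)_e+\sum_{i,j}A_{ij}\,\ell_i\cdot\bar\ell_j .
$$
The function $X^a(I+Z\ell)\exp(-\sum z_e\bar I_e\cdot(Z\ell)_e)$ is holomorphic in $\ell$ and grows at most exponentially. The Gaussian factor is invariant under $\ell\mapsto e^{i\theta}\ell$. Averaging over $\theta$ replaces the holomorphic function by its value $X^a(I)$ at $\ell=0$. This gives \eqref{G}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-average}]
Let $B$ be the incidence matrix with one row deleted. Momentum conservation reads $Bk^\alpha=b^\alpha$ for $\alpha=1,2$, where $k^\alpha\in\C^E$ are the two components of the flow and $b^\alpha\in\C^{V-1}$ is determined by $p$. For a set $T$ of $V-1$ edges, the minor $\det B_T$ is $\pm1$ if $T$ is a spanning tree and $0$ otherwise. Put $D=\diag(1/z_e)$ and $M=BDB^{\mathsf t}$. Then
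$$
\det M=\frac{U(z)}{\prod_ez_e}\neq0,\qquad I^\alpha=DB^{\mathsf t}M^{-1}b^\alpha,\qquad (k^T)^\alpha|_T=B_T^{-1}b^\alpha .
$$
Take row vectors $\zeta_1,\zeta_2\in\C^E$ and variables $y_1,y_2$, and set
$$
B'=B+y_1b^1\zeta_1+y_2b^2\zeta_2,\qquad
\Delta(k)=\det\big(\delta_{\alpha\gamma}+y_\gamma\,\zeta_\alpha k^\gamma\big)_{\alpha,\gamma=1,2}.
$$
The formula for the determinant of a rank two perturbation gives
$$
\det(B'DB^{\mathsf t})=\Delta(I)\det M,\qquad\det B'_T=\Delta(k^T)\det B_T
$$
for every spanning tree $T$. On the other hand, by the Cauchy--Binet formula,
$$
\det(B'DB^{\mathsf t})=\sum_T\det B'_T\,\det B_T\prod_{e\in T}z_e^{-1}.
$$
Hence $\Delta(I)=\sum_T\mu_z(T)\Delta(k^T)$. The coefficients of $y_1$ and $y_2$ give the first identity. The coefficient of $y_1y_2$ gives $I_e\wedge I_f=\sum_T\mu_z(T)\,k^T_e\wedge k^T_f$ for all edges $e,f$. Each $X_v$ has the form $\pm k_e\wedge k_f$, so the second identity follows.
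\end{proof}

\section{Power counting}\label{app-counting}

Throughout this appendix $\Gamma$ is reduced, $u\in(0,\infty)^E$, and $x_e=\log u_e$. At a level $y\in\R$, an edge is \emph{short} if $x_e\leq y$ and \emph{long} otherwise. Let $E_-(y)$ and $E_+(y)$ be the numbers of short and long edges. Then
\begin{equation}\label{layers}
\sum_e|x_e|=\int_{-\infty}^0E_-(y)\,dy+\int_0^\infty E_+(y)\,dy .
\end{equation}
The \emph{clusters} at level $y$ are the components of the spanning subgraph of short edges, and $N(y)$ is their number. Let $d_v=d_v(y)$ be the number of long edges at $v$. For a cluster $S$, let $|S|$, $E_S$ and $n_S$ be its numbers of vertices, short edges and legs, and put $j_S=\sum_{v\in S}d_v$. Since $\Gamma$ is trivalent and reduced,
\begin{equation}\label{cluster}
3|S|=2E_S+j_S+n_S,\qquad j_S+n_S\geq3 .
\end{equation}
If there is a long edge, then $j_S\geq2$ for every cluster, because $\Gamma$ has no bridge.

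\begin{lem}\label{lem-layer}
We have $U(u)^{-2}\prod_eu_e\leq\exp\big(-\int_\R\omega(y)\,dy\big)$, where
$$
\omega(y)=\begin{cases}
\displaystyle\sum_S\Big(\frac{|S|+j_S+n_S}2-2\Big)&\text{if }y<0,\\[3mm]
\displaystyle E_+(y)-2N(y)+2=2+\sum_S\Big(\frac{j_S}2-2\Big)&\text{if }y>0.
\end{cases}
$$
\end{lem}

\begin{proof}
Build a spanning tree $T$ greedily, in order of increasing $x_e$. At every level, the short edges of $T$ span each cluster. So $\sum_S(E_S-|S|+1)$ short edges and $E_+-N+1$ long edges lie outside $T$. Since $U(u)\geq\prod_{e\notin T}u_e$, the logarithm of the left side is at most $\sum_ex_e-2\sum_{e\notin T}x_e$. Substitute
$$
x_e=\int_0^\infty\mathbf 1[x_e>y]\,dy-\int_{-\infty}^0\mathbf 1[x_e\leq y]\,dy .
$$
We get the claimed bound with $\omega=2(E_+-N+1)-E_+$ for $y>0$, and $\omega=\sum_S(2|S|-2-E_S)$ for $y<0$. Now use \eqref{cluster} and $\sum_Sj_S=2E_+$.
\end{proof}

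\begin{lem}\label{lem-uv}
For $y<0$,
$$
\omega(y)-\tfrac14\#\{v:d_v(y)=1\}\geq\tfrac1{18}E_-(y).
$$
\end{lem}

\begin{proof}
We estimate the contribution of each cluster to the left side. A single vertex has $j_S+n_S=3$ and $d_v\geq2$, so it contributes $0$. A cluster with two vertices has $E_S=1$ and $j_S+n_S=4$, so it contributes at least $1/2$. If $|S|\geq3$, then at most $j_S$ of its vertices have $d_v=1$. By \eqref{cluster} it contributes at least
$$
\frac{|S|}2+\frac{j_S+n_S}4-2\geq\frac{|S|}2-\frac54\geq\frac{|S|}{12}\geq\frac{E_S}{18}.
$$
\end{proof}

\begin{prop}\label{prop-counting}
With $w_v$ as in \eqref{weight} and $\delta=1/(6n)$,
$$
\frac{\prod_eu_e}{U(u)^2\prod_vw_v}\leq V^{n/2}\exp\Big(-\delta\sum_e|x_e|\Big).
$$
\end{prop}

\begin{proof}
Define a function $g_v(y)$ by the table
$$
\begin{array}{c|ccc}
&d_v=0&d_v=1&d_v\geq2\\ \hline
y<0&0&-1/4&0\\
0<y<\log V&0&1/4&1\\
y>\log V&0&1/2&1
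\end{array}
$$
We first check that $\int_\R g_v\,dy\leq\log w_v$. Let $x'\geq x''$ be the two largest $x_e$ at $v$, so that
$$
\log w_v=\max\Big(0,\ \frac{x'+x''}2,\ \frac{x'-\log V}2\Big).
$$
We have $d_v\geq2$ for $y<x''$, and $d_v=1$ for $x''\leq y<x'$. If $x'\leq0$, the integral is at most $0$. If $x''\geq0$, it is at most $x''+(x'-x'')/2=(x'+x'')/2$. If $x''<0<x'$, it equals
$$
\frac12\cdot\frac{x'+x''}2+\frac12\max\Big(0,\frac{x'-\log V}2\Big).
$$
In each case it is at most $\log w_v$.

By Lemma \ref{lem-layer}, the left side of the proposition is therefore at most $\exp(-\int_\R\Omega\,dy)$, where $\Omega=\omega+\sum_vg_v$. For $y<0$, Lemma \ref{lem-uv} gives $\Omega\geq E_-/18\geq\delta E_-$, since $n\geq3$.

Now let $y>0$. If there is no long edge, then $\Omega(y)=0$. Otherwise
$$
\Omega(y)=2+\sum_S\Big(\frac{j_S}2-2+\sum_{v\in S}g_v\Big),
$$
with all $j_S\geq2$. Since $g_v\geq d_v/4$, a cluster with $j_S\geq3$ contributes at least $3j_S/4-2\geq j_S/12$. A cluster with $j_S=2$ contributes at least $-1/2$ if $y<\log V$, and exactly $0$ if $y>\log V$. By \eqref{cluster} such a cluster carries a leg, so there are at most $n$ of them. In particular $E_+\leq n+\frac12\sum_{j_S\geq3}j_S$, and
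$$
\Omega(y)\geq2+\frac1{12}\sum_{j_S\geq3}j_S-\frac n2\,\mathbf 1[y<\log V]\geq\delta E_+(y)-\frac n2\,\mathbf 1[y<\log V].
$$
Integrating over $y$ and using \eqref{layers}, we get $\int_\R\Omega\,dy\geq\delta\sum_e|x_e|-\frac n2\log V$.
\end{proof}

\end{document}
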